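\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\sc Proof. }}{\hfill$\square$\par\medskip}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Optimal Decay of the Thin Part of a Hardy Martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the thin-thick decomposition of a Hardy martingale the jumps of the thin part
are known to be summable. We construct a decomposition in which the $j$-th
largest jump has mean at most $C\exp(-cj^{1/4})$ times the norm of the
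martingale, and we show that this rate cannot be improved. The same decomposition works
in $L^p$ for all $0<p<\infty$, and the constant in the previsible estimate
may be any positive number. The dependence of the exponent on this constant and on $p$ is
determined up to an absolute factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $m$ be normalized Haar measure on the unit circle $\bT$, and let $\bP$ be the
product measure on $\bT^\bN$. We write $\cF_k$ for the $\sigma$-algebra generated by
$x_1,\dots,x_k$, and $\bE_k$, $\bP_k$ for conditional expectation and probability
given $\cF_k$. An integrable martingale $F=(F_k)_{k=0}^n$ is a Hardy
martingale if each difference $\Delta F_k=F_k-F_{k-1}$, as a function of $x_k$,
lies in $H^1_0(\bT)$. These martingales appear in Bourgain's work \cite{b1} and
were studied systematically by Garling \cite{gar}. The monograph \cite{book}
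describes their role in Analysis.

M\"uller \cite{m1} proved that, for a certain absolute constant $A$, every Hardy martingale
is a sum $F=G+B$ of two Hardy martingales such that
\begin{equation}\label{i1}
|\Delta G_k|\le A|F_{k-1}|,\qquad k\le n,
\end{equation}
and
\begin{equation}\label{i2}
\bE\, s(G)+\bE\sum_{k=1}^n|\Delta B_k|\le C\,\bE|F_n|,
\qquad s(G)=\Big(\sum_{k=1}^n\bE_{k-1}|\Delta G_k|^2\Big)^{1/2}.
\end{equation}
We call $G$ the thick part and $B$ the thin part. In \cite{m2} he obtained a version
for dyadic perturbations of Hardy martingales. In \cite{m3} he showed that \eqref{i1},
with $A\le24$, and the estimate for $B$ in \eqref{i2} hold in every
complex Banach space. These are the closest earlier results known to us. In all of
them the thin part is measured by the sum of its jumps.

In this paper we determine how thin $B$ can be made. Arrange the numbers
$|\Delta B_1|,\dots,|\Delta B_n|$ in decreasing order,
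$$\beta_1\ge\beta_2\ge\dots\ge\beta_n,$$
and put $\beta_j=0$ for $j>n$. The estimate \eqref{i2} says that $\sum_j\bE\beta_j\le C\bE|F_n|$.
We prove that, for any prescribed $A>0$, there is a decomposition satisfying
\eqref{i1} such that, for all $0<p<\infty$ and $j\ge1$,
\begin{equation}\label{i3}
\|s(G)\|_p\le C_{A,p}\|F_n\|_p,\qquad
\bE\beta_j^p\le 14\,C_A^p\exp\big(-c(\kappa p^3j)^{1/4}\big)\,\bE|F_n|^p .
\end{equation}
Here $c>0$ is absolute and
\begin{equation}\label{kappa}
\kappa=\lambda^2(1+\lambda),\qquad \lambda=\log(1+A).
\end{equation}
For $A\ge21$, both \eqref{i1} and the estimate for $\beta_j$ hold in every complex Banach
space. See Theorem~\ref{main}. Taking $p=1$ and summing over $j$ we recover
\eqref{i2}. We also see that $\sum|\Delta B_k|$ may be replaced in \eqref{i2} by
$(\sum|\Delta B_k|^r)^{1/r}$, for every $r>0$.

The rate in \eqref{i3} is the true one. Given $A$, $p$ and a sufficiently large $j$, we construct in
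Theorem~\ref{lower} a bounded Hardy martingale for which \emph{every}
decomposition into Hardy martingales with \eqref{i1} satisfies
$$\bE\beta_j^p\ge\tfrac14A^p\exp\big(-49(\kappa p^3j)^{1/4}\big)\,\bE|F_n|^p .$$
Thus the exponent has the right order in each of $j$, $p$ and $A$.
We do not determine its numerical factor.

Informally, the power $1/4$ arises as follows. The process $\log|F_k|$ can spend a
time $L^2$ in an interval of length $L$. An analytic function which is of size one on
a small arc remains larger than $e^{-L}$ on a set $L$ times as large. So $B$
may have about $L^3$ jumps exceeding $e^{-L}\max|F_k|$, and it has $j$ of them with probability
about $\exp(-j/L^3)$. Balancing this probability against $e^{-pL}$ gives $L^4\approx j/p$.

The decompositions in \cite{m1,m2,m3} come from stopping Brownian motion.
We multiply $\Delta F_k$ by a bounded analytic function instead. This is a classical
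way to truncate in Hardy spaces, see \cite{b2,kx}. The features needed for \eqref{i3} are
that our multiplier tends to $1$ exponentially fast, and that its
profile is adapted to the distance of $\log|F_{k-1}|$ from its running maximum.

\section{Basic Counting}

This section contains the two probabilistic tools with which we count the large jumps of
$B$. They hold on any filtered probability space. The first is a discrete form
of the familiar fact that the local time of a process reflected at its maximum is
controlled by that maximum.

\begin{lemma}\label{occ}
Let $(Y_k)_{k=0}^n$ be a non-negative submartingale and $M_k=\max_{i\le k}Y_i$.
For $r\in\bR$ put
$$D_k(r)=\bE_{k-1}\max(Y_k,M_{k-1}-r)-\max(Y_{k-1},M_{k-1}-r).$$
Then $D_k(r)\ge0$, and
$$\bE_i\sum_{k>i}D_k(r)\le\bE_iM_n,\qquad 0\le i\le n.$$
\end{lemma}
\begin{proof}
Positivity follows from Jensen's inequality. Let $S_k=\max(Y_k,M_k-r)$. Since
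$M_k\ge M_{k-1}$, we have $D_k(r)\le\bE_{k-1}S_k-S_{k-1}$. Hence the sum in question is at
most $\bE_iS_n-S_i$. With $r^-=\max(-r,0)$ we have $S_n\le M_n+r^-$ and $S_i\ge r^-$.
\end{proof}

The second tool turns conditional bounds into exponential ones. Its proof is the
iteration used for the John--Nirenberg inequality, compare \cite{sia}.

\begin{theor}\label{count}
Let $0\le M_0\le\dots\le M_n$ be adapted and integrable, and let $\Omega_k\in\cF_k$
for $1\le k\le n$. Let $L,\Gamma>0$ with $\Gamma L\ge1$, and assume that
\begin{equation}\label{hyp}
\bE_i\sum_{k>i}1_{\Omega_k}1_{\{M_{k-1}\le L\}}\le\Gamma\,\bE_iM_n,\qquad 0\le i\le n.
\end{equation}
Then, for $j\ge1$,
$$\bP\Big(\sum_k1_{\Omega_k}\ge j\Big)\le
e^{1-j/(4\Gamma L)}\,\bP\Big(\bigcup_k\Omega_k\Big)+\frac2L\,\bE(M_n-L/2)^+ .$$
\end{theor}
\begin{proof}
Put $Z_i=\bE_iM_n$ and $\Omega_k'=\Omega_k\cap\{Z_0,\dots,Z_{k-1}\le L\}$.
We have $M_{k-1}\le Z_{k-1}$, and $\Omega'_k\subset\{Z_i\le L\}$ for $k>i$. Thus \eqref{hyp} gives
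$$\bE_i\sum_{k>i}1_{\Omega_k'}\le\Gamma L .$$
Let $\tau_l$ be the $l$-th index $k$ for which $\Omega'_k$ occurs, with $\tau_l=\infty$ if
there is none. Let $\nu=\lceil e\Gamma L\rceil\le4\Gamma L$. Markov's inequality,
applied on each of the sets $\{\tau_l=i\}\in\cF_i$, shows that
$\bP(\tau_{l+\nu}<\infty)\le e^{-1}\bP(\tau_l<\infty)$. Therefore
$$\bP(\tau_j<\infty)\le e^{-\lfloor (j-1)/\nu\rfloor}\,\bP(\tau_1<\infty)
\le e^{1-j/\nu}\,\bP\Big(\bigcup_k\Omega_k\Big).$$
If $j$ of the events $\Omega_k$ occur, then either $\tau_j<\infty$ or $\max_i Z_i>L$.
Since $Z_i\le L/2+\bE_i(M_n-L/2)^+$, Doob's weak type inequality bounds the
probability of the latter event by $(2/L)\,\bE(M_n-L/2)^+$.
\end{proof}

\section{Decomposing Hardy Martingales}

We first fix the parameters of the construction and derive a logarithmic form of complex
convexity. Then we state the main theorem and the truncation theorem on which it rests.

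\paragraph{Parameters.}
Throughout this section $X$ is a complex Banach space and $A>0$. We assume that one of
the following two cases holds, and define $N$, $a$, $\mu$ accordingly.
\begin{enumerate}
\item[I.] $X=\bC$ and $A<21$. Put $N=1$, $a=\min(A/7,1/2)$ and $\mu=2a^2/9$.
\item[II.] $X$ is arbitrary and $A\ge21$. Let $N$ be the largest integer with
$21\cdot336^{N-1}\le A$. Put $a=3^N$ and $\mu=N\log2$.
\end{enumerate}
In both cases put $K=7\cdot112^{N-1}$ and $R=A+11K$. Then
\begin{equation}\label{par}
Ka\le A,\qquad \mu\le N,\qquad \kappa\le1200\,\mu N^2 .
\end{equation}
For the last inequality, note that $\lambda\le7a$ and $1+\lambda\le4.1$ in case I,
and that $\lambda\le9N$ in case II.

\paragraph{Hardy Spaces, Jensen's Inequality and Complex Convexity.}
Let $H^1_0(\bT,X)$ consist of the Bochner integrable functions whose Fourier
coefficients of index $\le0$ vanish. For $z\in X$ and $h\in H^1_0(\bT,X)$ we have
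\begin{equation}\label{jensen}
\log\|z\|\le\int_\bT\log\|z+h\|\,dm .
\end{equation}
This is the scalar Jensen inequality \cite[Chapter II]{jg}, applied after composing with a functional
which norms $z$. For $x\in\bC$ and $r>0$ define
\begin{equation}\label{Q}
Q_r(x)=\frac1\pi\int_{|\eta|<r}\log\frac{|x-\eta|}{|\eta|}\,d^2\eta
=\frac12\min(|x|,r)^2+r^2\log^+\frac{|x|}r ,
\end{equation}
where $d^2\eta$ is area measure. The second equality follows in polar coordinates from
\begin{equation}\label{circle}
\int_\bT\log|x-e^t\zeta|\,dm(\zeta)=\max(\log|x|,t).
\end{equation}

The next proposition replaces Bourgain's complex convexity inequality \cite{b1}.
Its scalar part is proved by averaging Jensen's inequality over the plane, as
in Cartan's identity. It is related to Schmuckenschl\"ager's use of Green's formula,
reported in \cite{m1}.

\begin{prop}\label{convex}
Let $h\in H^1_0(\bT,X)$ and $z\in X$.
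\begin{enumerate}
\item If $z\ne0$, put
$$\delta=\int_\bT\log^+\frac{\|h\|}{a\|z\|}\,dm,\qquad
J(t)=\int_\bT\max\Big(\log\frac{\|z+h\|}{\|z\|},\,t\Big)dm-\max(0,t).$$
Then $J\ge0$ and
\begin{equation}\label{conv1}
\mu\delta\le\int_{-1}^NJ(t)\,dt .
\end{equation}
\item If $X=\bC$, then $\int_\bT Q_r(z+h)\,dm\ge Q_r(z)$ for all $r>0$. If moreover
$0<\rho\le r-|z|$, then
\begin{equation}\label{conv2}
\int_\bT Q_\rho(h)\,dm\le\int_\bT Q_r(z+h)\,dm-Q_r(z).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Let first $X=\bC$. By \eqref{jensen} the function
$$V(\eta)=\int_\bT\log|z+h-\eta|\,dm-\log|z-\eta|,\qquad\eta\ne z,$$
is non-negative. Fubini's theorem gives
$$\frac1\pi\int_{|\eta-z|<\rho}V\,d^2\eta=\int_\bT Q_\rho(h)\,dm,\qquad
\frac1\pi\int_{|\eta|<r}V\,d^2\eta=\int_\bT Q_r(z+h)\,dm-Q_r(z).$$
If $\rho\le r-|z|$, the first disk lies in the second. This proves the second assertion.

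We turn to the first one. Positivity of $J$ follows from \eqref{jensen}. In case I we may
assume $z=1$. By \eqref{circle}, $J(t)$ is the mean of $V$ over the circle $|\eta|=e^t$.
The disk $|\eta-1|<a$ lies in the annulus $1/2<|\eta|<3/2$. Hence
$$\int_{-1}^1J\,dt=\frac1{2\pi}\int_{1/e<|\eta|<e}\frac{V}{|\eta|^2}\,d^2\eta
\ge\frac2{9\pi}\int_{|\eta-1|<a}V\,d^2\eta
=\frac29\int_\bT Q_a(h)\,dm\ge\frac{2a^2}9\,\delta .$$
In case II let $u=\log^+(\|h\|/(a\|z\|))$. Where $u>0$ we have
$$\|z+h\|\ge(ae^u-1)\|z\|\ge(a-1)e^u\|z\|\ge2^Ne^u\|z\|.$$
Thus $J(t)\ge\delta$ for $0\le t\le N\log2$, which gives \eqref{conv1}.
\end{proof}

\paragraph{Hardy Martingales.}
We define $X$-valued Hardy martingales with $H^1_0(\bT,X)$ in place of $H^1_0(\bT)$.
The numbers $\beta_j$ are then formed from $\|\Delta B_k\|$. Put $F^*=\max_{k\le n}\|F_k\|$.
By \eqref{jensen}, $\log^+(\|F_k\|/\sigma)$ is a submartingale for every $\sigma>0$, and so is
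$\|F_k\|^{p/q}$ for $0<p\le q$. Apply Doob's $L^q$ inequality to the latter and let $q\to\infty$.
Since $(q/(q-1))^q\to e$, this gives Garling's maximal inequality \cite{gar},
\begin{equation}\label{garling}
\bE(F^*)^p\le e\,\bE\|F_n\|^p,\qquad0<p<\infty .
\end{equation}

The following is our main theorem.

\begin{theor}\label{main}
Let $X=\bC$ and $A>0$, or let $X$ be any complex Banach space and $A\ge21$. Let $\kappa$ be
given by \eqref{kappa}, and put $c=10^{-7}$ and $C_A=Re^{N^2}$. Every $X$-valued
Hardy martingale $F=(F_k)_{k=0}^n$ is a sum $F=G+B$ of Hardy martingales with the
following properties.
\begin{enumerate}
\item Pointwise estimates: for $1\le k\le n$,
\begin{equation}\label{t1}
\|\Delta G_k\|\le A\|F_{k-1}\|,\qquad
\max(\|\Delta G_k\|,\|\Delta B_k\|)\le K\|\Delta F_k\| .
\end{equation}
\item Distribution of the thin part: for $\sigma>0$, $L\ge N^2$ and $j\ge1$,
\begin{equation}\label{t2}
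\bP(\beta_j>R\sigma)\le e^{1-c\kappa j/L^3}\,\bP(F^*>\sigma)
+\frac2L\,\bE\log^+\frac{F^*}{\sigma e^{L/2}} .
\end{equation}
\item Decay of the thin part: for $0<p<\infty$ and $j\ge1$,
\begin{equation}\label{t3}
\bE\beta_j^p\le14\,C_A^p\exp\big(-c(\kappa p^3j)^{1/4}\big)\,\bE\|F_n\|^p .
\end{equation}
\item Size of the thick part: if $X=\bC$, then for $0<p<\infty$,
\begin{equation}\label{t4}
\|s(G)\|_p\le C_{A,p}\|F_n\|_p .
\end{equation}
\end{enumerate}
\end{theor}

\paragraph{Comments.}
\begin{enumerate}
\item The decomposition depends on $A$, but not on $p$, $j$, $\sigma$ or $L$. The constants
depend neither on $n$ nor on $X$.
\item The splitting of $\Delta F_k$ uses only $F_0,\dots,F_k$. By monotone convergence the
theorem therefore extends to infinite martingales, with $\sup_n\bE\|F_n\|^p$ in place of $\bE\|F_n\|^p$.
\item We have made no attempt to optimize the numbers $c$ and $21$.
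\end{enumerate}

Each martingale difference is split by means of the next theorem. It contains a free
parameter $\ell$.

\begin{theor}\label{trunc}
Let $z\in X\setminus\{0\}$, $h\in H^1_0(\bT,X)$ and $\ell\ge N$. Let $\delta$ be as in
Proposition~\ref{convex}. Then $h=g+b$ with $g,b\in H^1_0(\bT,X)$, where
\begin{equation}\label{tr1}
\|g\|\le K\min(\|h\|,a\|z\|),\qquad\|b\|\le K\|h\|,
\end{equation}
and, for every $T\ge\ell$,
\begin{equation}\label{tr2}
m\big\{\|b\|>A\|z\|e^{-T/2}\big\}\le\frac{128\,T^{3/2}}{N^2\ell^{1/2}}\,\delta .
\end{equation}
\end{theor}

\paragraph{Comments.}
\begin{enumerate}
\item For $T$ comparable to $\ell$, the bound \eqref{tr2} is of order $T\delta/N^2$. We will
let $\ell$ grow with the distance of $\log\|F_{k-1}\|$ from its running maximum. With a fixed $\ell$ the proof
below would give $L^{7/2}$ instead of $L^3$ in \eqref{t2}.
\item The functions $g$ and $b$ are given by explicit formulas, which are jointly measurable
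in $z$, $h$, $\ell$ and the point of $\bT$.
\end{enumerate}

We construct the multiplier first, on $\Pi=\{w\ne0:\re w\ge0\}$. Exponentials of sums of
simple fractions are a standard source of flat analytic functions, see for instance \cite{lm}.

\begin{lemma}\label{mult}
For $\ell\ge N$ there is a function $\Phi$, continuous on $\Pi$ and analytic in its interior,
such that
\begin{equation}\label{mu1}
|\Phi(w)|\le Ke^{-\re w},\qquad|1-\Phi(w)|\le K,
\end{equation}
and, for every $T\ge\ell$,
\begin{equation}\label{mu2}
|1-\Phi(w)|\le Ke^{-T}\qquad\text{if}\qquad|w|\le\frac{N^2\ell^{1/2}}{64\,T^{3/2}} .
\end{equation}
\end{lemma}
\begin{proof}
Put $\varepsilon_i=8^{-i}N/\ell$ and
$$q(w)=\sum_{i=0}^\infty\frac{2^{-i-1}}{w+\varepsilon_i},\qquad w\in\Pi .$$
Each term has non-negative real part, and $|q(w)|\le1/|w|$. If $|w|\le\varepsilon_i$, then
$|w+\varepsilon_i|^2\le2\varepsilon_i\re(w+\varepsilon_i)$. The $i$-th term alone then gives
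\begin{equation}\label{req}
\re q(w)\ge\frac{2^{-i-1}}{2\varepsilon_i}=\frac{4^{i-1}\ell}{N}.
\end{equation}
Define
$$v(w)=e^{-w}q(w),\qquad W=e^{-v},\qquad U=1-W .$$
On $\Pi$ we have $|1-e^{-w}|\le|w|$. Hence $|v-q|\le1$ and $\re v\ge\re q-1\ge-1$. It follows that
$$|W|\le e^{1-\re q}\le e,\qquad|U|\le1+e,\qquad
|U|=\Big|v\int_0^1e^{-tv}dt\Big|\le\frac{e^{1-\re w}}{|w|}.$$
Use the first bound on $U$ for $|w|\le1/2$ and the second for $|w|>1/2$. This gives
$|U|\le7e^{-\re w}$.

Next we split the binomial expansion of $1=(U+W)^{2N-1}$ into halves, and put
$$\Phi(w)=\sum_{i=N}^{2N-1}\binom{2N-1}{i}U(w/N)^i\,W(w/N)^{2N-1-i}.$$
Every term of $\Phi$ contains the factor $U^N$, and every term of $1-\Phi$ contains $W^N$.
In either half the coefficients add up to $4^{N-1}$. Since $|U|,|W|\le4$, we obtain
$$|\Phi(w)|\le16^{N-1}7^Ne^{-\re w},\qquad
|1-\Phi(w)|\le16^{N-1}e^N\exp\big(-N\re q(w/N)\big).$$
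As $16^{N-1}7^N=K$, this proves \eqref{mu1}.

Let $T\ge\ell$, and let $i$ be the least integer with $4^{i-1}\ell\ge T$. Then $i\ge1$ and
$4^i<16T/\ell$, so that $8^i<64(T/\ell)^{3/2}$. If $w$ is as in \eqref{mu2}, then
$|w/N|\le\varepsilon_i$. Now \eqref{req} gives $N\re q(w/N)\ge T$.
\end{proof}

\paragraph{Proof of Theorem~\ref{trunc}.}
If $\delta=0$, take $g=h$ and $b=0$. Otherwise put
$$u=\log^+\frac{\|h\|}{a\|z\|},\qquad
w(\zeta)=\int_\bT\frac{\eta+\zeta}{\eta-\zeta}\,u(\eta)\,dm(\eta),\quad|\zeta|<1 .$$
The function $w$ is analytic, has positive real part, and $w(0)=\delta$. Its boundary values
exist almost everywhere, are finite and non-zero, and satisfy $\re w=u$.
Thus $\Phi(w)\in H^\infty(\bT)$, and
$$g=\Phi(w)h,\qquad b=(1-\Phi(w))h$$
belong to $H^1_0(\bT,X)$. Since $e^{-u}\|h\|=\min(\|h\|,a\|z\|)$, the estimates \eqref{tr1} follow from
\eqref{mu1}.

Let $T\ge\ell$ and $\varepsilon=N^2\ell^{1/2}/(64T^{3/2})$. From $N\le\ell\le T$ we get $\varepsilon\le T/2$.
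Where $|w|\le\varepsilon$ we therefore have $u\le T/2$, and \eqref{mu2} and \eqref{par} give
$$\|b\|\le Ke^{-T}\cdot a\|z\|e^{T/2}\le A\|z\|e^{-T/2}.$$
It remains to estimate the measure of $\{|w|>\varepsilon\}$, for which we use the usual proof of
Kolmogorov's inequality. The bounded analytic function $w/(w+\varepsilon)$ has non-negative
real part, and this real part is at least $1/2$ where $|w|\ge\varepsilon$. Its mean is
$\delta/(\delta+\varepsilon)$. Hence $m\{|w|>\varepsilon\}\le2\delta/\varepsilon$, which is the bound in \eqref{tr2}.
\hfill$\square$

\paragraph{Proof of Theorem~\ref{main}.}
Put $G_0=F_0$ and $B_0=0$. Let $1\le k\le n$ and fix $x_1,\dots,x_{k-1}$. If $F_{k-1}=0$, put
$\Delta G_k=0$ and $\Delta B_k=\Delta F_k$. Otherwise define
$$d_k=\log\frac{\max_{i\le k-1}\|F_i\|}{\|F_{k-1}\|},$$
and apply Theorem~\ref{trunc} with
$$z=F_{k-1},\qquad h=\Delta F_k(x_1,\dots,x_{k-1},\cdot),\qquad\ell=N+d_k .$$
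Put $\Delta G_k=g$ and $\Delta B_k=b$. This defines Hardy martingales with $F=G+B$, and
\eqref{t1} follows from \eqref{tr1} and \eqref{par}. We write $\delta_k$ and $J_k$ for the
quantities which Proposition~\ref{convex} associates with these $z$ and $h$.

\medskip\noindent{\it Proof of \eqref{t2}.}
Fix $\sigma>0$ and $L\ge N^2$. Put
$$Y_k=\log^+\frac{\|F_k\|}\sigma,\qquad M_k=\max_{i\le k}Y_i,\qquad
\Omega_k=\{\|\Delta B_k\|>R\sigma\}.$$
We verify the hypothesis \eqref{hyp} of Theorem~\ref{count}, distinguishing two kinds of steps.

Suppose first that $Y_{k-1}\le1$. On $\Omega_k$ we have $\|\Delta F_k\|>11\sigma$ by \eqref{t1}.
Hence $\|F_k\|>(11-e)\sigma>e^2\sigma$, that is, $Y_k>2$. Since $(Y_k-1)^+$ is a submartingale, the inequality
$$1_{\{Y_{k-1}\le1\}}\bP_{k-1}(\Omega_k)\le\bE_{k-1}(Y_k-1)^+-(Y_{k-1}-1)^+$$
holds everywhere. Summing it gives
\begin{equation}\label{low}
\bE_i\sum_{k>i}1_{\Omega_k}1_{\{Y_{k-1}\le1\}}\le\bE_iM_n .
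\end{equation}

Suppose next that $Y_{k-1}>1$ and $M_{k-1}\le L$. Then
$$d_k=M_{k-1}-Y_{k-1}\le L-1,\qquad \ell\le2L,\qquad A\|F_{k-1}\|e^{-L}\le R\sigma .$$
Thus \eqref{tr2}, with $T=2L$, yields
\begin{equation}\label{high1}
\bP_{k-1}(\Omega_k)\le\frac{400L^{3/2}}{N^2}\,\frac{\delta_k}{(1+d_k)^{1/2}} .
\end{equation}
Let $D_k$ be as in Lemma~\ref{occ}, and let $-1\le t\le N$. For $r=d_k-t$ we have
$M_{k-1}-r=Y_{k-1}+t>0$. Consequently
$$\max(Y_k,M_{k-1}-r)=Y_{k-1}+\max\Big(\log\frac{\|F_k\|}{\|F_{k-1}\|},\,t\Big),$$
and so $D_k(d_k-t)=J_k(t)$. By \eqref{conv1},
$$\mu\delta_k\le\int_{d_k-N}^{d_k+1}D_k(r)\,dr .$$
The interval of integration lies in $[-N,L]$. On it the weight $\omega(r)=\max(r,1)^{-1/2}$ is at
least $(1+d_k)^{-1/2}$. Therefore \eqref{high1} implies
$$\bP_{k-1}(\Omega_k)\le\frac{400L^{3/2}}{\mu N^2}\int_{-N}^L\omega(r)D_k(r)\,dr .$$
We sum over $k>i$, apply Lemma~\ref{occ} for each $r$, and use
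$\int_{-N}^L\omega\,dr\le N+2\sqrt L\le3\sqrt L$. The result is
\begin{equation}\label{high2}
\bE_i\sum_{k>i}1_{\Omega_k}1_{\{Y_{k-1}>1,\ M_{k-1}\le L\}}
\le\frac{1200L^2}{\mu N^2}\,\bE_iM_n .
\end{equation}

Since $L^2\ge\mu N^2$, the estimates \eqref{low} and \eqref{high2} give \eqref{hyp} with
$\Gamma=1201L^2/(\mu N^2)\ge1$. By \eqref{par} we have $1/(4\Gamma L)\ge c\kappa/L^3$. Moreover
$\{\beta_j>R\sigma\}=\{\sum_k1_{\Omega_k}\ge j\}$, and $\bigcup_k\Omega_k\subset\{F^*>\sigma\}$
because $\|\Delta B_k\|\le2KF^*$. Finally $(M_n-L/2)^+=\log^+(F^*/(\sigma e^{L/2}))$.
So \eqref{t2} is the conclusion of Theorem~\ref{count}.

\medskip\noindent{\it Proof of \eqref{t3}.}
Integrate \eqref{t2} against $p\sigma^{p-1}d\sigma$. Since
$\int_0^\infty p\sigma^{p-1}\log^+(x/\sigma)\,d\sigma=x^p/p$, we obtain
$$\bE\beta_j^p\le R^p\Big(e^{1-c\kappa j/L^3}+\frac2{pL}e^{-pL/2}\Big)\bE(F^*)^p,\qquad L\ge N^2 .$$
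Put $\theta=(\kappa p^3j)^{1/4}$. If $\theta\ge\max(1,pN^2)$, choose $L=\theta/p$. Then
$\kappa j/L^3=pL=\theta$, and the bracket is at most $5e^{-c\theta}$. Otherwise
$e^{c\theta}\le e^{1+pN^2}$, and we simply use $\beta_j\le RF^*$. In both cases
$$\bE\beta_j^p\le5\,C_A^p\,e^{-c\theta}\,\bE(F^*)^p .$$
Now apply \eqref{garling}.

\medskip\noindent{\it Proof of \eqref{t4}.}
For $p\ge2$ we use $s(G)\le Ks(F)$ and the inequality $\|s(F)\|_p\le C_p\|F_n\|_p$, which
holds for all martingales \cite{bur}. Let $0<p<2$. Fix $t>0$ and put $r=(1+a)t$. On
$\{|F_{k-1}|\le t\}$ we have $|\Delta G_k|^2\le2K^2Q_{at}(\Delta F_k)$, by \eqref{tr1} and \eqref{Q}.
The second part of Proposition~\ref{convex} therefore gives
$$1_{\{|F_{k-1}|\le t\}}\bE_{k-1}|\Delta G_k|^2\le2K^2\big(\bE_{k-1}Q_r(F_k)-Q_r(F_{k-1})\big).$$
Summing and taking expectations, we get $\bE\big(s(G)^21_{\{F^*\le t\}}\big)\le2K^2\,\bE Q_r(F_n)$. Hence
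$$\bP(s(G)>t)\le\bP(F^*>t)+2K^2t^{-2}\,\bE Q_{(1+a)t}(F_n).$$
Integrate against $pt^{p-1}dt$. It remains to use \eqref{garling} and the identity
$$\int_0^\infty r^{p-3}Q_r(x)\,dr=\Big(\frac1{2p}+\frac1{p^2}+\frac1{2(2-p)}\Big)|x|^p,$$
which follows from \eqref{Q}.
\hfill$\square$

\section{Optimality and Further Consequences}

\subsection{The Lower Bound}

We now show that no decomposition has a faster decay than \eqref{t3}, even in the scalar
case and even if no bound on $s(G)$ is required. Let $\lambda$ and $\kappa$ be given by \eqref{kappa}.

\begin{theor}\label{lower}
Let $A>0$, $j\ge1$ and $L\ge70(1+\lambda)$. There is a scalar Hardy martingale
$F=(F_k)_{k=0}^n$, with $n=4j$, $F_0=1$ and $F^*\le e^{2L}$, which has the following property.
Whenever $F=G+B$ with Hardy martingales $G$, $B$ and $|\Delta G_k|\le A|F_{k-1}|$ for all $k$, we have
\begin{equation}\label{l1}
\bP(\beta_j>Ae^{-2L})\ge\tfrac14\exp(-8800\,\kappa j/L^3).
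\end{equation}
If $0<p<\infty$ and $j\ge7^4p(1+\lambda)^4/\kappa$, the choice $L=10(\kappa j/p)^{1/4}$ is admissible
and gives
\begin{equation}\label{l2}
\bE\beta_j^p\ge\tfrac14A^p\exp\big(-49(\kappa p^3j)^{1/4}\big)\,\bE|F_n|^p .
\end{equation}
\end{theor}

The martingale is a stopped product of independent copies of one function $e^w$. Put
$$\gamma=7\lambda,\qquad H=7(1+\lambda),\qquad\varepsilon=5H/L\le1/2,\qquad r=1-\varepsilon,$$
and
$$w(\zeta)=\frac{\gamma\varepsilon\zeta}{1-r\zeta^2},\qquad h=e^w-1 .$$
Then $|w|\le\gamma\le L$ on the closed disk, and $h\in H^\infty_0(\bT)$. Although $h$ is concentrated near the
points $\pm1$, every truncation of $h$ leaves a remainder which is spread over half of the circle.

\begin{lemma}\label{spread}
If $g\in H^\infty(\bT)$ and $|g|\le A$, then $m\{|h-g|>Ae^{-L}\}\ge1/2$.
\end{lemma}
\begin{proof}
Let $b=h-g$. Since $r\ge1/2$, we have $w(r)=\gamma r/(1+r+r^2)\ge2\lambda$. Hence
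$h(r)\ge(1+A)^2-1\ge2A$, and $|b(r)|\ge A$. On the other hand $\lambda\le A$, so that
$$|b|\le\gamma e^\gamma+A\le8Ae^\gamma\le Ae^H .$$
Suppose that $|b|\le Ae^{-L}$ on a set of measure at least $1/2$. The Poisson kernel $P_r$ of the point $r$
is everywhere at least $\varepsilon/2$. As $\log|b|$ is subharmonic, we get
$$\log A\le\log|b(r)|\le\int_\bT P_r\log|b|\,dm\le\log A+H-\frac{L\varepsilon}4=\log A-\frac H4 .$$
This is a contradiction.
\end{proof}

\paragraph{Proof of Theorem~\ref{lower}.}
Define
$$S_k=\sum_{i=1}^k\re w(x_i),\qquad\tau=\inf\{k:|S_k|\ge L\},\qquad
F_k=\exp\sum_{i=1}^{\min(k,\tau)}w(x_i).$$
Then $\Delta F_k=1_{\{\tau\ge k\}}F_{k-1}h(x_k)$. Thus $F$ is a Hardy martingale, and
$F^*\le e^{L+\gamma}\le e^{2L}$.

We first estimate $\bP(\tau>n)$ by the classical eigenfunction argument for small deviations.
Since $w$ is odd, $\xi=\re w$ is symmetrically distributed. Its variance is
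$$\int_\bT\xi^2dm=\frac12\int_\bT|w|^2dm=\frac{\gamma^2\varepsilon^2}{2(1-r^2)}\le\frac{\gamma^2\varepsilon}2 .$$
Let $\alpha=\pi/(2L)$ and $\psi(y)=\cos(\alpha y)1_{\{|y|<L\}}$. Note that $\psi(y)\ge\cos(\alpha y)$
for $|y|\le2L$. For $|y|<L$ we obtain, by symmetry,
$$\int_\bT\psi(y+\xi)\,dm\ge\psi(y)\int_\bT\cos(\alpha\xi)\,dm
\ge\psi(y)\Big(1-\frac{\alpha^2\gamma^2\varepsilon}4\Big)\ge\psi(y)\Big(1-\frac{1100\kappa}{L^3}\Big).$$
Our assumption on $L$ gives $\kappa/L^3\le70^{-3}$. By induction,
\begin{equation}\label{stay}
\bP(\tau>n)\ge\bE\big(\psi(S_n)1_{\{\tau>n\}}\big)\ge\Big(1-\frac{1100\kappa}{L^3}\Big)^{4j}
\ge\exp(-8800\,\kappa j/L^3).
\end{equation}

Now let $F=G+B$ be a decomposition as in the theorem. Let $I_k$ be the indicator of
$\{\tau<k\}\cup\{|\Delta B_k|>Ae^{-2L}\}$. On $\{\tau\ge k\}$ we have $|F_{k-1}|>e^{-L}$, and
Lemma~\ref{spread} applies to $g=\Delta G_k/F_{k-1}$. Hence $\bE_{k-1}I_k\ge1/2$ everywhere, and
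$\bE_{k-1}2^{-I_k}\le3/4$. It follows that
\begin{equation}\label{few}
\bP\Big(\sum_{k=1}^nI_k<j\Big)\le2^j(3/4)^{4j}\le(2/3)^j\le\tfrac34e^{-j/10}.
\end{equation}
If $\tau>n$ and $\sum I_k\ge j$, then $\beta_j>Ae^{-2L}$. Since $8800\kappa/L^3\le1/10$,
subtracting \eqref{few} from \eqref{stay} gives \eqref{l1}.

Finally, \eqref{l1} and $|F_n|\le e^{2L}$ imply
$$\bE\beta_j^p\ge\tfrac14A^p\exp(-4pL-8800\,\kappa j/L^3)\,\bE|F_n|^p .$$
For $L=10(\kappa j/p)^{1/4}$ the exponent equals $-48.8\,(\kappa p^3j)^{1/4}$.
\hfill$\square$

\paragraph{Remark.}
For fixed $A$ and $p$, one infinite martingale serves for all large $j$. Let $F^{(j)}$ be the
example in \eqref{l2}, and note that $\bE|F^{(j)}_{4j}|^p\ge1$. Choose disjoint sets
$E_j\subset\bT$ of measure $(2j^2\,\bE|F^{(j)}_{4j}|^p)^{-1}$. If $x_1\in E_j$, let $F$ follow $F^{(j)}$ in
the variables $x_2,\dots,x_{4j+1}$ and stay constant afterwards. If $x_1$ lies in no $E_j$, let $F=1$.
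Then $\sup_k\bE|F_k|^p\le2$. Conditioning on $x_1$ shows that every decomposition of $F$ into Hardy martingales with \eqref{i1} satisfies
$$\bE\beta_j^p\ge\frac{A^p}{8j^2}\exp\big(-49(\kappa p^3j)^{1/4}\big)$$
for all large $j$.

\subsection{Davis and Garsia Inequalities}

Summing \eqref{t3} over $j$ gives \eqref{i2} for the whole range of exponents.

\begin{prop}
For the decomposition of Theorem~\ref{main} and all $0<p,r<\infty$,
$$\Big\|\Big(\sum_{k=1}^n\|\Delta B_k\|^r\Big)^{1/r}\Big\|_p\le C_{A,p,r}\,(\bE\|F_n\|^p)^{1/p}.$$
If $X=\bC$, we may add $\|s(G)\|_p$ to the left hand side.
\end{prop}
\begin{proof}
Let $q=\min(p,r)$. Then $(\sum_k\|\Delta B_k\|^r)^{1/r}\le(\sum_j\beta_j^q)^{1/q}$. By Minkowski's
inequality in $L^{p/q}$, the $q$-th power of the left hand side is at most $\sum_j\|\beta_j\|_p^q$.
Now use \eqref{t3}, and \eqref{t4} for the last assertion.
\end{proof}

\subsection{Bounded Hardy Martingales}

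Suppose that $\|F_n\|\le1$ almost surely, so that $F^*\le1$. If we take $\sigma=e^{-L/2}$ in \eqref{t2},
the last term vanishes. Hence
$$\bP(\beta_j>Re^{-L/2})\le\exp(1-c\kappa j/L^3),\qquad L\ge N^2,\quad j\ge1 .$$
Thus the number of jumps of $B$ exceeding $Re^{-L/2}$ has an exponential tail on the scale
$L^3/\kappa$. By \eqref{l1}, applied to $e^{-2L}F$, this scale is optimal up to an absolute factor as $L\to\infty$.

\end{document}
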